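\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{theorem}
\usepackage{algorithm}
\usepackage{algorithmic}
\theorembodyfont{\upshape}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hC}{\hat{C}}
\newcommand{\hD}{\hat{D}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hQ}{\hat{Q}}
\newcommand{\hR}{\hat{R}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\hv}{\hat{v}}
\newcommand{\hw}{\hat{w}}
\newcommand{\hz}{\hat{z}}
\newcommand{\hPi}{\hat{\Pi}}
\newcommand{\hOm}{\hat{\Omega}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\ident}{\hat{1}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
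\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mW}{\mathcal{W}}

\begin{document}

\title{Solving generalized quantum state discrimination problems\\
at an accelerated, dimension-independent rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an algorithm that, for any $M$ quantum states in dimension $N$,
finds a measurement whose expected distance from the maximum average correct
probability is at most $\epsilon$, using $O(MN^3/\sqrt{\epsilon})$ operations.
This is the cost of $O(1/\sqrt{\epsilon})$ iterations of the standard
fixed-point algorithm, for which the best known guarantee is $O(1/\epsilon)$
iterations, asymptotically for each fixed state set.
Our bound is nonasymptotic, and its constant is universal.
It rests on a concave reformulation whose curvature at every measurement is
known in advance up to a constant factor.
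We extend the result to generalized quantum state discrimination problems with
any number $J$ of linear constraints, at the price of a factor $J$ up to
logarithms and without assuming strict feasibility.
A deterministic version and a version for quantum channels have the same
dependence on $\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}

No measurement can identify a state drawn from a non-orthogonal set with
certainty. One therefore fixes a criterion and looks for the measurement that
performs best under it, a program that goes back to Holevo, Helstrom, and Yuen
{\it et al.} \cite{Hol,Hel,Yuen}.
The most familiar criterion is the average correct probability, whose maximizer
is called a minimum error measurement.
Others impose side conditions, such as the absence of errors \cite{Iva},
a fixed rate of inconclusive results \cite{FJ}, or an error margin \cite{HHH}.
All of them maximize a linear function of the measurement under linear
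constraints. Problems of this form are known as generalized quantum state
discrimination problems \cite{NKU-general}.

These problems are semidefinite programs, but a standard interior point solver
spends $O(N^6)$ operations on each iteration in dimension $N$ \cite{Bor,NUK}.
For minimum error measurements, Je\v{z}ek, \v{R}eh\'a\v{c}ek, and Fiur\'a\v{s}ek
(JRF) introduced an iteration that costs only $O(MN^3)$ for $M$ outcomes
\cite{JRF}. It never decreases the objective \cite{RW,Tys}, and its convergence
was proved for linearly independent pure states in Ref.~\cite{NKU-iter}.
Recently, Ru {\it et al.} \cite{Ru} proved convergence for arbitrary state
sets, and for the analogous Reimpell--Werner iteration for channels.
They also showed that, for each fixed problem and admissible initialization,
$O(1/\epsilon)$ iterations suffice asymptotically for accuracy $\epsilon$.
To our knowledge, this is the best general guarantee for these iterations.
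Zhao's multiplicative gradient method for a related class of problems also
has an $O(1/\epsilon)$ bound \cite{Zhao}.

Less is known in the presence of constraints.
Nakahira, Usuda, and Kato \cite{NUK} related a generalized problem to a family
of minimum error problems indexed by Lagrange multipliers, and proposed to
alternate JRF steps with updates of the multipliers.
They supported this algorithm by numerical evidence, without a convergence proof
or a bound on the number of iterations.
The analysis of Ref.~\cite{Ru} does not cover such constraints.

In this article, we reduce the dependence on the accuracy from $1/\epsilon$ to
$1/\sqrt{\epsilon}$, with a bound that holds uniformly over all instances,
and we carry this rate over to any number of constraints.
Section~\ref{sec:problem} fixes the notation.
In Sec.~\ref{sec:smooth}, we replace the minimum error problem by a concave
problem that has no completeness condition, and show that a fixed quadratic form
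describes its curvature up to a constant factor.
In Sec.~\ref{sec:alg}, we give the algorithms and prove the main results,
Theorems~\ref{thm:rate} and \ref{thm:general}.
We also show there that the JRF iteration cannot attain our rate.
Channels are treated in Appendix~\ref{app:channel}.

\section{Generalized quantum state discrimination problem}\label{sec:problem}

Let $\mH$ be a complex Hilbert space of dimension $N$, and let
$\mI_k=\{0,\dots,k-1\}$.
We write $\mM_M$ for the set of positive operator-valued measures (POVMs)
$\Pi=\{\hPi_m:m\in\mI_M\}$, so that $\hPi_m\ge0$ and $\sum_m\hPi_m=\ident$.
Given Hermitian operators $\hat c_m$ and $\hat a_{j,m}$ and real numbers $b_j$,
the problem to be solved is
\begin{equation}
\begin{array}{lll}
{\rm P1:}&{\rm maximize}& f(\Pi)=\sum_m\Tr(\hat c_m\hPi_m)\\
&{\rm subject~to}&\Pi\in\mM_M,\ \ \beta_j(\Pi)\ge b_j\ (j\in\mI_J),
\end{array}
\end{equation}
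where $\beta_j(\Pi)=\sum_m\Tr(\hat a_{j,m}\hPi_m)$.
If P1 is feasible, $f^\star$ denotes its optimal value.

Following Ref.~\cite{NUK}, we approach P1 through problems without side
conditions:
\begin{equation}
\begin{array}{lll}
{\rm P2:}&{\rm maximize}& g(\Pi)=\sum_m\Tr(\hz_m\hPi_m)\\
&{\rm subject~to}&\Pi\in\mM_M.
\end{array}
\end{equation}
Here the $\hz_m$ are arbitrary Hermitian operators, and the optimal value is
denoted by $g^\star$. The minimum error problem for states $\hat\rho_m$ with
prior probabilities $\xi_m$ is the case $\hz_m=\xi_m\hat\rho_m$.

We measure the size of a family $z=\{\hz_m\}$ by
\begin{equation}
\nu=\nu(z)=\Tr\htau,\qquad \htau=\Big(\sum_m\hz_m^2\Big)^{1/2}.
\end{equation}
This is the trace norm of the block column with entries $\hz_m$.
Hence $\nu$ is a norm and $\nu(z)\le\sum_m\Tr|\hz_m|$.
In particular, $\nu\le1$ for every minimum error problem.
Since $\hz_m^2\le\htau^2$ and the square root is operator monotone,
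\begin{equation}
-\htau\le\hz_m\le\htau,\qquad |g(\Pi)|\le\nu\quad(\Pi\in\mM_M).
\label{eq:range}
\end{equation}

We scale the objective and the constraints of P1 so that
\begin{equation}
\nu(c)\le1,\qquad \nu(a_j)\le1,\qquad |b_j|\le1. \label{eq:scale}
\end{equation}
The last condition loses nothing, because by Eq.~(\ref{eq:range}) a constraint
with $|b_j|>1$ holds either always or never.
The average correct probability, the inconclusive probability, and the
conditional probabilities $\Tr(\hat\rho_r\hPi_m)$ need no rescaling.

\section{Smooth version of the minimum error problem}\label{sec:smooth}

\subsection{Formulation}

Each $\hz_m$ vanishes on the kernel of $\htau$, so this kernel can be assigned
to any outcome. We therefore assume that $\htau$ is positive definite. Put
\begin{equation}
\hw_m=\hz_m+7\htau,\qquad \hs=8\htau.
\end{equation}
By Eq.~(\ref{eq:range}), $\hw_m$ is positive definite.
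For a family $P=\{\hP_m\}$, let $\hQ(P)=\sum_m\hP_m$ and
\begin{equation}
h(P)=2\Tr\hQ(P)^{1/2}-\sum_m\Tr(\hw_m^{-1}\hP_m)-7\nu.
\end{equation}
We consider the concave problem
\begin{equation}
\begin{array}{lll}
{\rm P3:}&{\rm maximize}& h(P)\\
&{\rm subject~to}&\hP_m\ge0\quad(m\in\mI_M).
\end{array}
\end{equation}
Its constraints, abbreviated as $P\ge0$, do not couple different outcomes.
We pass between P2 and P3 by the maps
\begin{eqnarray}
\mW(\Pi)&=&\{\hw_m\hPi_m\hw_m\},\nonumber\\
\mN(P)&=&\{\hQ(P)^{-1/2}\hP_m\hQ(P)^{-1/2}\}.
\end{eqnarray}

Several ingredients of this construction have precedents.
Square-root objectives occur in the duality of min- and max-entropies
\cite{KRS} and in Nesterov's dual form of the semidefinite relaxation of Boolean
quadratic programs \cite{Nes11,Zhao}.
The map $\mN\circ\mW$ is a JRF step for the operators $\hw_m$, and the two
comparisons of $g$ and $h$ below split its known monotonicity \cite{RW,Tys}
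into halves. The quantity $\Tr\htau$ appears in Tyson's bounds \cite{Tys}.
Common shifts of the $\hz_m$ were used in Refs.~\cite{NUK,Ru} to obtain
positivity. The new point is that the particular shift $7\htau$ confines $\hQ$
to a known operator interval of constant ratio, however widely the eigenvalues
of $\htau$ are spread.

\subsection{Relationship between problems P2 and P3}

\begin{thm}\label{thm:equiv}
(1) For any $\Pi\in\mM_M$, the family $P=\mW(\Pi)$ satisfies $h(P)\ge g(\Pi)$
and
\begin{equation}
\tfrac{9}{16}\hs^2\le\hQ(P)\le\hs^2. \label{eq:interval}
\end{equation}
(2) If $P\ge0$ and $\hQ(P)$ is positive definite, then $\mN(P)\in\mM_M$ and
$g(\mN(P))\ge h(P)$.

\noindent
(3) The optimal value of P3 is $g^\star$. It is attained at $\mW(\Pi^\star)$
for any optimal solution $\Pi^\star$ to P2.
\end{thm}

\begin{pf}
(1) For $\psi\in\mH$, we have
\begin{eqnarray}
\sum_m|\hPi_m^{1/2}\htau\psi|^2&=&|\htau\psi|^2,\nonumber\\
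\sum_m|\hPi_m^{1/2}\hz_m\psi|^2&\le&\sum_m|\hz_m\psi|^2=|\htau\psi|^2,
\label{eq:columns}
\end{eqnarray}
where $|\cdot|$ is the vector norm. By the triangle inequality in
$\mH^{\oplus M}$, the number
\[
\langle\psi,\hQ(P)\psi\rangle^{1/2}
=\Big[\sum_m|\hPi_m^{1/2}(7\htau+\hz_m)\psi|^2\Big]^{1/2}
\]
lies between $6|\htau\psi|$ and $8|\htau\psi|$.
This proves Eq.~(\ref{eq:interval}).
Next, let $\hY=\hQ(P)^{1/2}$ and $S=\sum_m\Tr(\hw_m\hPi_m)=g(\Pi)+7\nu$. Then
\[
0\le\sum_m\Tr[\hPi_m(\hw_m-\hY)\hY^{-1}(\hw_m-\hY)]=2\Tr\hY-2S.
\]
Thus $h(P)=2\Tr\hY-S-7\nu\ge S-7\nu=g(\Pi)$.

(2) Let $\hY=\hQ(P)^{1/2}$ and $\Pi=\mN(P)$, which is a POVM by construction.
Using $\hY\hPi_m\hY=\hP_m$, we obtain
\begin{eqnarray*}
0&\le&\sum_m\Tr[\hPi_m(\hw_m-\hY)\hw_m^{-1}(\hw_m-\hY)]\\
&=&g(\Pi)+7\nu-2\Tr\hY+\sum_m\Tr(\hw_m^{-1}\hP_m)\\
&=&g(\Pi)-h(P).
\end{eqnarray*}

(3) Statement (2) and continuity give $h(P)\le g^\star$ for all $P\ge0$.
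Statement (1) gives $h(\mW(\Pi^\star))\ge g^\star$.
\end{pf}

\subsection{Reduction to quadratic problems}

The gradient of $h$ is unbounded near singular $\hQ$, so accelerated gradient
methods cannot be applied to $h$ directly. We apply them to a quadratic model.

Work in an eigenbasis of $\hs$, with eigenvalues $\sigma_i$.
For a Hermitian operator $\hA$, define
\begin{eqnarray}
[\mL(\hA)]_{ij}&=&\frac{A_{ij}}{\sigma_i\sigma_j(\sigma_i+\sigma_j)},\qquad
\Gamma(\hA)=\Tr[\hA\mL(\hA)],\nonumber\\
\|\hA\|^2&=&\Tr[(\hs^{-3/4}\hA\hs^{-3/4})^2]
=\sum_{i,j}\frac{|A_{ij}|^2}{(\sigma_i\sigma_j)^{3/2}}.
\end{eqnarray}
The form $\Gamma$ describes the curvature of $h$, while the norm $\|\cdot\|$
allows an explicit projection onto the positive semidefinite cone.
From $\sigma_i+\sigma_j\ge2\sqrt{\sigma_i\sigma_j}$,
\begin{equation}
0\le\Gamma(\hA)\le\tfrac12\|\hA\|^2. \label{eq:norms}
\end{equation}
For families, we write $\|P\|^2=\sum_m\|\hP_m\|^2$ and
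$\langle G,P\rangle=\sum_m\Tr(\hG_m\hP_m)$.

Fix $\Pi\in\mM_M$ and an optimal solution $\Pi^\star$ to P2. Let
\begin{eqnarray}
&&P^\circ=\mW(\Pi),\qquad \hQ^\circ=\hQ(P^\circ),\nonumber\\
&&P^\star=\mW(\Pi^\star),\qquad \Delta=g^\star-h(P^\circ).
\end{eqnarray}
Theorem~\ref{thm:equiv} and Eq.~(\ref{eq:range}) give
\begin{equation}
0\le\Delta\le g^\star-g(\Pi)\le2\nu. \label{eq:Delta}
\end{equation}
The model at $P^\circ$ is the concave quadratic function
\begin{eqnarray}
q(P)&=&\ell(P)-\tfrac12\Gamma(\hQ(P)-\hQ^\circ),\label{eq:q}\\
\ell(P)&=&\sum_m\Tr\big[\big((\hQ^\circ)^{-1/2}-\hw_m^{-1}\big)
(\hP_m-\hP^\circ_m)\big].\nonumber
\end{eqnarray}
Here $\ell(P)$ is the derivative of $h$ at $P^\circ$ in the direction
$P-P^\circ$.

\begin{lemma}\label{lem:model}
(1) $q(P^\star)\ge\Delta$.

\noindent
(2) $h(\frac34P^\circ+\frac14P)\ge h(P^\circ)+\frac14q(P)$ for every $P\ge0$.

\noindent
(3) $\|P^\star-P^\circ\|^2\le16\nu$.
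\end{lemma}

\begin{pf}
For $P\ge0$, put $\hD=\hQ(P)-\hQ^\circ$ and
$\phi(s)=h((1-s)P^\circ+sP)$, so that $\phi'(0)=\ell(P)$.
We bound $\phi''$ by Lemma~\ref{lem:curv} in Appendix~\ref{app:curv}.

(1) Take $P=P^\star$. By Eq.~(\ref{eq:interval}),
$0<\hQ^\circ+s\hD\le\hs^2$ for $0\le s\le1$, and hence
$\phi''(s)\le-\Gamma(\hD)$. Taylor's theorem gives
$\Delta=\phi(1)-\phi(0)\le q(P^\star)$.

(2) For $0\le s\le1/4$, we have
$\hQ^\circ+s\hD\ge\frac34\hQ^\circ\ge\frac{27}{64}\hs^2$.
Since $(64/27)^{3/2}<4$, it follows that $\phi''(s)\ge-4\Gamma(\hD)$. Therefore
\[
\phi(\tfrac14)-\phi(0)\ge\tfrac14\ell(P)-\tfrac18\Gamma(\hD)=\tfrac14q(P).
\]

(3) The inner product associated with $\|\cdot\|$ is nonnegative on pairs of
positive semidefinite operators. Thus
$\|P^\star-P^\circ\|^2\le\|P^\star\|^2+\|P^\circ\|^2$, and
$\|P\|^2\le\|\hQ(P)\|^2$ for $P\ge0$.
For $P=P^\star$ and $P=P^\circ$, Eq.~(\ref{eq:interval}) gives
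$0\le\hs^{-3/4}\hQ(P)\hs^{-3/4}\le\hs^{1/2}$, so that
$\|\hQ(P)\|^2\le\Tr\hs=8\nu$.
\end{pf}

By statements (1) and (2), maximizing $q$ removes at least a quarter of the
remaining gap. Statement (3) will bound the cost of doing so approximately,
without any reference to $N$.

\section{Numerical algorithm with a guaranteed rate}\label{sec:alg}

\subsection{Conventional method}

For $\hz_m\ge0$, the JRF iteration starts from $\hPi_m=\ident/M$ and repeats
\begin{equation}
\hPi_m\leftarrow\hY^{-1}\hz_m\hPi_m\hz_m\hY^{-1},\quad
\hY=\Big(\sum_k\hz_k\hPi_k\hz_k\Big)^{1/2}.
\end{equation}
The algorithm of Ref.~\cite{NUK} has the same iterates when $J=0$.
A simple example shows that neither algorithm admits an instance-independent
error bound better than order $1/l$ after $l$ iterations.

\begin{remark}\label{rem:JRF}
For each $l\ge1$, there are two equiprobable qubit states for which the $l$th
JRF iterate satisfies $g^\star-g(\Pi)>1/(19l)$.
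\end{remark}

\begin{pf}
Let $\hz_0={\rm diag}(1+s,1-s)/4$ and $\hz_1={\rm diag}(1-s,1+s)/4$,
and put $r=(1+s)/(1-s)$.
By induction, the $l$th iterate has $\hPi_0={\rm diag}(r^{2l},1)/(1+r^{2l})$.
Since $g^\star=(1+s)/2$, the gap equals $s/(1+r^{2l})$.
For $s=1/(4l+1)$, we have $r^{2l}=[1+1/(2l)]^{2l}<e$, and the gap exceeds
$1/[5l(1+e)]>1/(19l)$.
\end{pf}

\subsection{Proposed method}

\subsubsection{Algorithm}

We maximize $q$ by the accelerated block coordinate method of Fercoq and
Richt\'arik \cite{FR}, a randomized form of Nesterov's method \cite{Nes83}.
Each step updates $B$ of the $M$ operators, where $1\le B\le M$.
The choice $B=1$ gives the best bound on the total cost, and $B=M$ involves no
randomness.

The gradient of $q$ with respect to $\langle\cdot,\cdot\rangle$ has components
\begin{equation}
\hG_m(y)=(\hQ^\circ)^{-1/2}-\hw_m^{-1}-\mL(\hQ(y)-\hQ^\circ). \label{eq:grad}
\end{equation}
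Writing $[\,\cdot\,]_+$ for the positive part of a Hermitian operator, define
\begin{eqnarray}
\lefteqn{{\rm prox}_\eta(\hv,\hG)}\nonumber\\
&=&\hs^{3/4}\big[\hs^{-3/4}\hv\hs^{-3/4}
+\eta\,\hs^{3/4}\hG\hs^{3/4}\big]_+\hs^{3/4}. \label{eq:prox}
\end{eqnarray}
This operator maximizes $\Tr(\hG\hA)-\|\hA-\hv\|^2/(2\eta)$ over $\hA\ge0$.
Indeed, in the variable $\hs^{-3/4}\hA\hs^{-3/4}$ this maximization is a
Hilbert--Schmidt projection onto the positive semidefinite cone.

\begin{figure}
\begin{algorithm}[H]
\caption{Maximizing the model $q$ at $P^\circ$.}
\begin{algorithmic}[1]
\REQUIRE $P^\circ$, block size $B$, number of steps $K$
\STATE $p\leftarrow B/M$, \ $n\leftarrow2/p$, \
 $x_0\leftarrow P^\circ$, \ $v_0\leftarrow P^\circ$
\FOR{$k=0,\dots,K-1$}
\STATE $\theta_k\leftarrow2/(k+n)$, \ $\eta_k\leftarrow(k+n-1)/M$
\STATE $y_k\leftarrow(1-\theta_k)x_k+\theta_kv_k$
\STATE Draw a uniformly random $B$-subset $S_k$ of $\mI_M$
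\STATE $\hv_{k+1,m}\leftarrow{\rm prox}_{\eta_k}(\hv_{k,m},\hG_m(y_k))$
 for $m\in S_k$
\STATE $\hv_{k+1,m}\leftarrow\hv_{k,m}$ for $m\notin S_k$
\STATE $x_{k+1}\leftarrow y_k+(\theta_k/p)(v_{k+1}-v_k)$
\ENDFOR
\ENSURE $x_K$
\end{algorithmic}
\end{algorithm}
\begin{algorithm}[H]
\caption{Solving problem P2.}
\begin{algorithmic}[1]
\REQUIRE $\{\hz_m\}$, block size $B$, accuracy $\epsilon>0$
\STATE $\hPi^{(0)}_m\leftarrow\ident/M$ for all $m$, \ $l\leftarrow0$
\WHILE{$2\nu\,(0.81)^l>\epsilon$}
\STATE $P^\circ\leftarrow\mW(\Pi^{(l)})$
\STATE $K_l\leftarrow\lceil M\sqrt{50/B}\,(10/9)^l\rceil$
\STATE $P\leftarrow$ output of Algorithm 1 for $(P^\circ,B,K_l)$
\STATE $\Pi^{(l+1)}\leftarrow\mN(\frac34P^\circ+\frac14P)$, \ $l\leftarrow l+1$
\ENDWHILE
\ENSURE $\Pi^{(l)}$
\end{algorithmic}
\end{algorithm}
\end{figure}

Algorithm~1 is the inner loop. All its random subsets are drawn independently.
Algorithm~2 calls it with a geometrically growing number of steps and returns
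to a POVM after each call.

\subsubsection{Convergence rate}

The next lemma is proved in Appendix~\ref{app:inner}.

\begin{lemma}\label{lem:inner}
For $K\ge1$, the output of Algorithm~1 satisfies $x_K\ge0$ and
\begin{equation}
\E\,q(x_K)\ge\Delta-\frac{24M^2\nu}{BK^2}.
\end{equation}
\end{lemma}

\begin{thm}\label{thm:rate}
For any Hermitian operators $\hz_m$ and any $0<\epsilon<2\nu$, Algorithm~2
outputs a POVM $\Pi$ with
\begin{equation}
\E[g^\star-g(\Pi)]\le\epsilon.
\end{equation}
It performs $L\le1+5\ln(2\nu/\epsilon)$ outer iterations, which contain a total
of at most
\begin{equation}
L+100M\sqrt{\frac{\nu}{B\epsilon}} \label{eq:steps}
\end{equation}
inner steps. For $B=M$, the error bound holds with certainty.
\end{thm}

\begin{pf}
By Lemma~\ref{lem:inner}, $P\ge0$ in Step~5.
The family $\frac34P^\circ+\frac14P$ then has a positive definite sum, so every
$\Pi^{(l)}$ is a POVM.
Let $E_l=g^\star-g(\Pi^{(l)})$.
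Theorem~\ref{thm:equiv}(2) and Lemma~\ref{lem:model}(2) give
\[
E_{l+1}\le g^\star-h(\tfrac34P^\circ+\tfrac14P)\le\Delta-\tfrac14q(P),
\]
where $\Delta$ and $q$ refer to $P^\circ=\mW(\Pi^{(l)})$.
We apply Lemma~\ref{lem:inner} conditionally on $\Pi^{(l)}$ and use
$\Delta\le E_l$. By the choice of $K_l$,
\[
\E E_{l+1}\le\tfrac34\E E_l+\frac{6M^2\nu}{BK_l^2}
\le\tfrac34\E E_l+0.12\,\nu\,(0.81)^l.
\]
Since $E_0\le2\nu$ and $\frac34\cdot2+0.12=2\cdot0.81$, induction yields
$\E E_l\le2\nu(0.81)^l$. This proves the error bound.

The number $L$ is the least integer with $2\nu(0.81)^L\le\epsilon$.
Hence $(10/9)^{L-1}<\sqrt{2\nu/\epsilon}$, which implies the bound on $L$ and
\[
\sum_{l=0}^{L-1}K_l\le L+9M\sqrt{\frac{50}{B}}\Big(\frac{10}{9}\Big)^L
\le L+100M\sqrt{\frac{\nu}{B\epsilon}}.
\]
\end{pf}

\subsubsection{Computing the multipliers}

We now solve P1 for $J\ge1$. The Lagrange multipliers of Ref.~\cite{NUK} range
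over an unbounded orthant. We normalize them together with the weight of the
objective. Let
\[
\Lambda=\Big\{\lambda\in\mathbf{R}^J:\lambda_j\ge0,\ \sum_j\lambda_j\le1\Big\},
\quad \omega(\lambda)=1-\sum_j\lambda_j,
\]
and define
\begin{eqnarray}
\hz_m(\lambda)&=&\omega(\lambda)\hat c_m+\sum_j\lambda_j\hat a_{j,m},\\
F(\lambda;\Pi,t)&=&\omega(\lambda)[f(\Pi)-t]
+\sum_j\lambda_j[\beta_j(\Pi)-b_j].\nonumber
\end{eqnarray}
The function $F$ is affine in $\lambda$.
For $\lambda\in\Lambda$ and $|t|\le1$, it is nonincreasing in $t$, and
Eq.~(\ref{eq:scale}) gives $|F|\le2$ and $\nu(z(\lambda))\le1$.
The parameter $t$ will be a running upper bound for $f^\star$.

We choose $\lambda$ by Vaidya's cutting plane method \cite{Vai}
(see also Sec.~2.3 of Ref.~\cite{Bub}), which has the following guarantee.
Given $0<r<1/2$, it successively queries at most $T=O(J\log(J/r))$ points of
$\mathbf{R}^J$. Each query is answered by an arbitrary closed half-space whose
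boundary contains the queried point.
At the end, the intersection of $[0,1]^J$ with all these half-spaces contains no
Euclidean ball of radius $r$.
The method is deterministic, and its own cost is polynomial in $J$ and
$\log(1/r)$.

\begin{figure}
\begin{algorithm}[H]
\caption{Solving problem P1.}
\begin{algorithmic}[1]
\REQUIRE Data of P1, $0<\epsilon\le1$, $0<\delta\le1/2$
\STATE $\kappa\leftarrow\epsilon/3$, \ $r\leftarrow\kappa/(6J)$, \
 $t\leftarrow1$
\FOR{each query $\lambda$ of the cutting plane method}
\IF{$\lambda\notin\Lambda$}
\STATE Answer with a half-space containing $\Lambda$
\ELSE
\STATE Run Algorithm 2 on $z(\lambda)$ with accuracy $\kappa/2$,
 independently $\lceil\log_2(T/\delta)\rceil$ times,
 and store the best output $\Pi$
\STATE If $F(\lambda;\Pi,-1)<-\kappa$, report infeasibility and halt
\STATE $t\leftarrow\max\{t'\in[-1,t]:F(\lambda;\Pi,t')\ge-\kappa\}$
\STATE If $F(\,\cdot\,;\Pi,t)$ is constant, leave the loop
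\STATE Answer with $\{\lambda':F(\lambda';\Pi,t)\le F(\lambda;\Pi,t)\}$
\ENDIF
\ENDFOR
\STATE Over mixtures $\Phi$ of the stored POVMs, maximize
 $\min\{f(\Phi)-t,\ \min_j[\beta_j(\Phi)-b_j]\}$ to within $\kappa$
\ENSURE $\Phi$ and $t$
\end{algorithmic}
\end{algorithm}
\end{figure}

Algorithm~3 gives the procedure. Its last step is a linear program in at most
$T$ mixing weights. For $J=1$, Ref.~\cite{NUK} already mixes two iterates, and
recovering a primal solution from the cuts is a standard idea \cite{NOR}.

\begin{thm}\label{thm:general}
Assume Eq.~(\ref{eq:scale}). Algorithm~3 solves at most
$T=O(J\log(2J/\epsilon))$ instances of P2.
It either reports infeasibility or outputs $\Phi\in\mM_M$ and $t$ such that
\begin{equation}
f(\Phi)\ge t-\epsilon,\qquad \beta_j(\Phi)\ge b_j-\epsilon\quad(j\in\mI_J).
\label{eq:output}
\end{equation}
If P1 is feasible, then with probability at least $1-\delta$ the second
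alternative occurs and $t\ge f^\star$.
For $B=M$, a single run in Step~6 suffices and the probability is one.
\end{thm}

\begin{pf}
First, we prove Eq.~(\ref{eq:output}), assuming that infeasibility is not
reported. The simplex $\Lambda$ contains a ball of radius
$1/(J+\sqrt J)\ge1/(2J)>r$. At least one POVM is therefore stored, since
otherwise every answer would contain $\Lambda$.
Let $\Pi_i$ be the stored POVMs, $\lambda^{(i)}$ the corresponding queries, and
$t_i$ the values assigned in Step~8. The final value $t$ satisfies $t\le t_i$,
and
\begin{equation}
F(\lambda^{(i)};\Pi_i,t_i)\ge-\kappa. \label{eq:cut}
\end{equation}

It suffices to show that the optimal value of the last step is at least
$-2\kappa$. This value equals $\max_\Phi\min_{\lambda\in\Lambda}F(\lambda;\Phi,t)$.
Suppose that it is smaller than $-2\kappa$. By the minimax theorem, there is
$\lambda^\circ\in\Lambda$ with $F(\lambda^\circ;\Pi_i,t)<-2\kappa$ for all $i$.
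Consider
\[
\Lambda^\circ=(1-\kappa/3)\lambda^\circ+(\kappa/3)\Lambda\subseteq\Lambda.
\]
For $\lambda\in\Lambda^\circ$ and every $i$, using $\kappa\le1/3$, we have
\[
F(\lambda;\Pi_i,t_i)\le F(\lambda;\Pi_i,t)
<-2\kappa\Big(1-\frac\kappa3\Big)+\frac{2\kappa}{3}<-\kappa.
\]
Comparison with Eq.~(\ref{eq:cut}) shows that the loop was not left in Step~9,
and that every answer contains $\Lambda^\circ$.
But $\Lambda^\circ$ contains a ball of radius $\kappa/(6J)=r$, which contradicts
the guarantee of the cutting plane method.

Next, assume that P1 is feasible.
By Theorem~\ref{thm:rate} and Markov's inequality, each run in Step~6 has error
at most $\kappa$ with probability at least $1/2$, conditionally on the past.
(If $2\nu(z(\lambda))\le\kappa/2$, every POVM has this accuracy.)
By the union bound, all stored POVMs have error at most $\kappa$ with probability
at least $1-\delta$. For $B=M$, this event is certain.
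On this event, an optimal solution $\Pi^\bullet$ to P1 satisfies
\[
F(\lambda^{(i)};\Pi_i,f^\star)
\ge F(\lambda^{(i)};\Pi^\bullet,f^\star)-\kappa\ge-\kappa.
\]
Since $-1\le f^\star\le1$ and $F$ is nonincreasing in $t$, Step~7 never reports
infeasibility. Moreover, $t'=f^\star$ is admissible in Step~8 whenever
$t\ge f^\star$. Thus $t\ge f^\star$ holds throughout.
\end{pf}

Theorem~\ref{thm:general} does not require strict feasibility.
It therefore covers equality constraints, written as pairs of inequalities,
and unambiguous discrimination.
If the constraints can be met with some slack, the tolerance in them can be
removed.

\begin{remark}
Suppose that some POVM, which need not be known, satisfies
$\beta_j\ge b_j+\gamma$ for all $j$, where $\gamma\ge\epsilon$.
Run Algorithm~3 with $b_j+\epsilon$ in place of $b_j$.
With probability at least $1-\delta$, its output is feasible for P1 and
satisfies $f(\Phi)\ge f^\star-(1+2/\gamma)\epsilon$.
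\end{remark}

\begin{pf}
Mix an optimal solution to P1 with that POVM, giving the latter weight
$\epsilon/\gamma$. The mixture meets the tightened constraints, and its
objective value is at least $f^\star-2\epsilon/\gamma$ because $|f|\le1$.
Now apply Theorem~\ref{thm:general} to the tightened problem.
\end{pf}

\subsection{Time and space complexity}

As in Ref.~\cite{NUK}, we count arithmetic operations and charge $O(N^3)$ for a
product, inverse, or eigendecomposition of $N\times N$ matrices.

A step of Algorithm~1 need not touch all $M$ operators.
Following Ref.~\cite{FR}, put
\begin{equation}
\alpha_k=(k+n-1)(k+n-2) \label{eq:alpha}
\end{equation}
and store $v_k$ and $u_k=\alpha_k(x_k-v_k)$.
Since $(1-\theta_k)\alpha_{k+1}=\alpha_k$, we have
\begin{eqnarray*}
y_k&=&v_k+u_k/\alpha_{k+1},\\
u_{k+1}&=&u_k+\alpha_{k+1}(\theta_k/p-1)(v_{k+1}-v_k).
\end{eqnarray*}
Only the components of $u$ and $v$ indexed by $S_k$ change.
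The gradient (\ref{eq:grad}) depends on $y_k$ only through $\hQ(y_k)$, which is
obtained from the running sums $\hQ(u_k)$ and $\hQ(v_k)$.
An inner step thus costs $O(BN^3)$, and the rest of an outer iteration costs
$O(MN^3)$. By Theorem~\ref{thm:rate}, Algorithm~2 takes
\begin{equation}
O\big(MN^3\sqrt{B\nu/\epsilon}\,\big)
\end{equation}
operations and $O(MN^2)$ storage.

For a minimum error problem and $B=1$, this is $O(MN^3/\sqrt\epsilon)$.
It equals the cost of $O(1/\sqrt\epsilon)$ JRF iterations on general mixed
states, with a constant independent of $M$, $N$, the states, and the prior
probabilities. By Remark~\ref{rem:JRF}, a uniform guarantee for the JRF
iteration requires $\Omega(1/\epsilon)$ iterations even for $M=N=2$.
Our deterministic version costs as much as $O(\sqrt{M/\epsilon})$ JRF
iterations.

In Algorithm~3, forming $z(\lambda)$ and evaluating $f$ and the $\beta_j$ take
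$O(JMN^2)$ operations per query. With $B=1$, problem P1 is therefore solved in
\begin{equation}
O\left(TMN^2\Big[\frac{N}{\sqrt\epsilon}\log\frac{T}{\delta}+J\Big]\right),
\quad T=O\Big(J\log\frac{2J}{\epsilon}\Big),
\end{equation}
operations, plus a term polynomial in $J$ and $\log(1/\epsilon)$ that does not
depend on $M$ or $N$. The stored operators occupy $O(TMN^2)$ space.

These are worst-case bounds in exact arithmetic, and we report no numerical
experiments. On favorable instances the JRF iteration converges geometrically
\cite{Ru}, and it can exploit low-rank states, whereas the $\hw_m$ have full
rank. It may then be the faster method.

\section{Conclusion}

We showed that a minimum error measurement can be computed to accuracy
$\epsilon$ at the cost of $O(1/\sqrt\epsilon)$ JRF iterations, uniformly over
all state sets. This improves quadratically on the known asymptotic guarantee
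for the JRF iteration, and on any uniform guarantee that iteration can have.
The gain comes from shifting the payoff operators by a multiple of
$(\sum_m\hz_m^2)^{1/2}$, which leads to quadratic subproblems whose smoothness
and size are bounded independently of the dimension.
Combined with a cutting plane search for normalized multipliers, the method
solves every generalized quantum state discrimination problem at the same rate,
up to a factor $J$ and logarithms.
We do not know whether the exponent $1/2$ can be lowered while keeping the total
cost cubic in $N$.

\appendix

\section{Curvature of the trace of the square root}\label{app:curv}

\begin{lemma}\label{lem:curv}
Let $\hQ$ be positive definite, $\hD$ Hermitian, and $\gamma>0$. Put
\[
\Gamma_Q(\hD)=-\frac{d^2}{ds^2}\,2\Tr(\hQ+s\hD)^{1/2}\Big|_{s=0}.
\]
If $\hQ\ge\gamma\hs^2$, then $\Gamma_Q(\hD)\le\gamma^{-3/2}\Gamma(\hD)$.
If $\hQ\le\gamma\hs^2$, the reverse inequality holds.
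\end{lemma}

\begin{pf}
The first derivative of $2\Tr(\hQ+s\hD)^{1/2}$ is $\Tr[(\hQ+s\hD)^{-1/2}\hD]$.
With $\hR_x=(\hQ+x\ident)^{-1}$, we have
$\hQ^{-1/2}=\pi^{-1}\int_0^\infty\hR_x\,x^{-1/2}dx$. Differentiating gives
\begin{equation}
\Gamma_Q(\hD)=\frac1\pi\int_0^\infty\Tr(\hR_x\hD\hR_x\hD)\frac{dx}{\sqrt x}.
\end{equation}
If $0\le\hR\le\hR'$, then
\[
\Tr(\hR\hD\hR\hD)\le\Tr(\hR'\hD\hR\hD)\le\Tr(\hR'\hD\hR'\hD),
\]
because $\hD\hR\hD$ and $\hD\hR'\hD$ are positive semidefinite.
As inversion reverses the operator order, $\Gamma_Q(\hD)$ is nonincreasing in
$\hQ$. Finally, for $a,b>0$,
\[
\frac1\pi\int_0^\infty\frac{x^{-1/2}\,dx}{(a^2+x)(b^2+x)}=\frac1{ab(a+b)}.
\]
Hence $\Gamma_Q(\hD)=\gamma^{-3/2}\Gamma(\hD)$ at $\hQ=\gamma\hs^2$.
\end{pf}

\section{Proof of Lemma~\ref{lem:inner}}\label{app:inner}

The argument follows Ref.~\cite{FR}. We give it in full because our step sizes
differ slightly and because $P^\star$ need not maximize $q$.

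First, we show that $x_k\ge0$. By Eq.~(\ref{eq:prox}), $v_k\ge0$.
Set $\theta_{-1}=p$ and $r_k=x_k-(\theta_{k-1}/p)v_k$. Then $r_0=0$ and
\[
r_{k+1}=(1-\theta_k)r_k
+\frac{(1-\theta_k)\theta_{k-1}-(1-p)\theta_k}{p}\,v_k.
\]
Both coefficients are nonnegative, since $\theta_k\le\theta_{k-1}\le p\le1$.
Thus $r_k\ge0$, and so $x_k\ge0$.

Next, we estimate the progress of one step.
Let $\E_k$ be the expectation over $S_k$ given the past, and let $G=G(y_k)$.
Let $\bar v$ be the family with components
${\rm prox}_{\eta_k}(\hv_{k,m},\hG_m)$ for all $m\in\mI_M$, and put
$D=\bar v-v_k$. Since $q$ is quadratic,
\[
q(x_{k+1})=q(y_k)+\frac{\theta_k}{p}\sum_{m\in S_k}\Tr(\hG_m\hD_m)
-\frac{\theta_k^2}{2p^2}\Gamma\Big(\sum_{m\in S_k}\hD_m\Big).
\]
By Eq.~(\ref{eq:norms}) and the Cauchy--Schwarz inequality,
$\Gamma(\sum_{m\in S_k}\hD_m)\le\frac B2\sum_{m\in S_k}\|\hD_m\|^2$.
Each index belongs to $S_k$ with probability $p$, and
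$B\theta_k/(4p)=M/[2(k+n)]\le1/(2\eta_k)$. Therefore
\begin{equation}
\E_kq(x_{k+1})\ge q(y_k)
+\theta_k\Big[\langle G,D\rangle-\frac{\|D\|^2}{2\eta_k}\Big].
\label{eq:B1}
\end{equation}

The family $\bar v$ maximizes the strongly concave function
$\langle G,v-v_k\rangle-\|v-v_k\|^2/(2\eta_k)$ over $v\ge0$.
Comparing it with $P^\star$ and writing $s_k=\|P^\star-v_k\|^2$, we get
\begin{equation}
\langle G,D\rangle-\frac{\|D\|^2}{2\eta_k}
\ge\langle G,P^\star-v_k\rangle-\frac{s_k-\|P^\star-\bar v\|^2}{2\eta_k}.
\label{eq:B2}
\end{equation}
The sampling rule gives
\begin{equation}
s_k-\E_ks_{k+1}=p\,\big(s_k-\|P^\star-\bar v\|^2\big), \label{eq:B3}
\end{equation}
and the concavity of $q$ gives
\begin{eqnarray}
\lefteqn{q(y_k)+\theta_k\langle G,P^\star-v_k\rangle}\nonumber\\
&=&q(y_k)+\langle G,(1-\theta_k)x_k+\theta_kP^\star-y_k\rangle\nonumber\\
&\ge&(1-\theta_k)q(x_k)+\theta_kq(P^\star). \label{eq:B4}
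\end{eqnarray}
Let $e_k=q(P^\star)-q(x_k)$, which may have either sign.
Equations~(\ref{eq:B1})--(\ref{eq:B4}) yield
\[
\E_ke_{k+1}\le(1-\theta_k)e_k+\frac{\theta_k}{2p\eta_k}(s_k-\E_ks_{k+1}).
\]
The weights (\ref{eq:alpha}) satisfy $\alpha_{k+1}(1-\theta_k)=\alpha_k$ and
$\alpha_{k+1}\theta_k/(2p\eta_k)=M^2/B$.
Multiplying by $\alpha_{k+1}$, taking expectations, and summing over $k$, we
obtain
\begin{equation}
\alpha_K\E e_K\le\alpha_0e_0+\frac{M^2}{B}s_0. \label{eq:B5}
\end{equation}

Finally, $e_0=q(P^\star)\ge\Delta$ and $s_0\le16\nu$ by Lemma~\ref{lem:model}.
Also, $\alpha_K\ge K^2$ and $0\le\alpha_0\le\min\{\alpha_K,4M^2/B^2\}$.
Together with Eq.~(\ref{eq:Delta}), these give
\begin{eqnarray*}
\E q(x_K)&\ge&\Big(1-\frac{\alpha_0}{\alpha_K}\Big)\Delta
-\frac{16M^2\nu}{BK^2}\\
&\ge&\Delta-\frac{8M^2\nu}{B^2K^2}-\frac{16M^2\nu}{BK^2},
\end{eqnarray*}
which proves the lemma because $B\ge1$. \hfill$\blacksquare$

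\section{Extension to quantum channels}\label{app:channel}

Let $\mH'$ have dimension $d$, let $\Tr'$ be the partial trace over $\mH'$,
and let $\hC$ be Hermitian on $\mH'\otimes\mH$. Consider
\begin{equation}
\mbox{maximize }\Tr(\hC\hOm)\ \mbox{ subject to }\
\hOm\ge0,\ \Tr'\hOm=\ident. \label{eq:channel}
\end{equation}
The normalized problem of Ref.~\cite{Ru}, which has the constraint
$\Tr'\hOm\le\ident$, takes this form after one dimension with zero cost is added
to $\mH'$. Put $\htau=(d\,\Tr'\hC^2)^{1/2}$ and $\nu=\Tr\htau$.

\begin{thm}
For $0<\epsilon<2\nu$, a feasible solution to problem~(\ref{eq:channel}) with
error at most $\epsilon$ can be found deterministically in
$O(d\sqrt{\nu/\epsilon})$ steps, each costing $O(d^3N^3)$.
\end{thm}

\begin{pf}
Identify an operator on $\mH$ with its tensor product with the identity on
$\mH'$. Since $\hC$ vanishes on $\mH'\otimes\ker\htau$, we may assume that
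$\htau$ is positive definite.
Averaging over the $d^2$ Weyl unitaries on $\mH'$ shows that
\begin{equation}
\hA\le d\,\Tr'\hA\qquad(\hA\ge0). \label{eq:weyl}
\end{equation}
Hence $\hC^2\le\htau^2$, which gives the analog of Eq.~(\ref{eq:range}), and
every feasible $\hOm$ satisfies $\hOm\le d\,\ident$.

In Secs.~\ref{sec:smooth} and \ref{sec:alg}, replace each family by a single
operator on $\mH'\otimes\mH$, with $\hw=\hC+7\htau$ and $\hQ(P)=\Tr'\hP$.
The relations
\[
\Tr'(\htau\hOm\htau)=\htau^2,\qquad \Tr'(\hC\hOm\hC)\le d\,\Tr'\hC^2=\htau^2
\]
take the place of Eq.~(\ref{eq:columns}).
The proofs of Theorem~\ref{thm:equiv} and of Lemma~\ref{lem:model}(1) and (2)
are then unchanged.
Applying Eq.~(\ref{eq:weyl}) to $\hs^{-3/4}\hP\hs^{-3/4}$ gives
$\|\hP\|^2\le d\,\|\Tr'\hP\|^2$ for $\hP\ge0$, so the bound in
Lemma~\ref{lem:model}(3) becomes $16d\nu$.

Run Algorithm~1 with the parameters for $M=B=d$, namely $p=1$, $n=2$, and
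$\eta_k=(k+1)/d$, updating the whole operator in each step.
Since $\Gamma(\Tr'\hD)\le\frac12\|\Tr'\hD\|^2\le\frac d2\|\hD\|^2$,
Eq.~(\ref{eq:B1}) still holds, and so does Eq.~(\ref{eq:B5}), now with
$\alpha_0=0$. Thus $q(x_K)\ge\Delta-16d^2\nu/K^2$.
With $K_l=\lceil d\sqrt{50}\,(10/9)^l\rceil$, the proof of
Theorem~\ref{thm:rate} gives error at most $\epsilon$ after at most
$L+100d\sqrt{\nu/\epsilon}$ inner steps.
\end{pf}

\end{document}
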